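\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\title{Realizing the Composihedra by Counting Pairs of Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\swapnumbers \theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CK}{\mathcal{CK}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\begin{abstract}
We give a short proof of Forcey's theorem that the composihedron $\CK(n)$ is the convex hull of
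the points obtained from painted binary trees by taking Loday's coordinate at each painted node and
zero at each unpainted node. Each cell of $\CK(n)$ is labeled by a set, so that the face order
becomes reverse inclusion. One count of pairs of leaves then shows which trees maximize any given
linear functional, and this determines all the faces at once. The proof uses no earlier realization
of the associahedron or multiplihedron, and it allows an arbitrary positive weight on each pair of
leaves.
$$
\xymatrix@R=14pt@C=10pt{
 &(1,2)\ar@{-}[rr]\ar@{-}[dl]&&(2,1)\ar@{-}[dr]\\
 (0,2)\ar@{-}[drr]&&&&(2,0)\ar@{-}[dll]\\
 &&(0,0)}
$$
Figure 1: The pentagon $\CK(3)$, with the coordinates of its vertices.
\end{abstract}

\maketitle \tableofcontents

\section{Introduction}

When an algebraic law holds only up to homotopy, the different ways of evaluating an expression
often form the vertices of a polytope. Consider a map $f$ which preserves products up to homotopy,
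from a strictly associative domain to a homotopy associative range. The ways of evaluating a product
of $n$ elements are expressions such as $f(ab)(f(c)f(d))$. In \cite{F} Forcey assembled these
expressions into a cell complex, the composihedron $\CK(n)$, and showed that its first few cases
give the shapes of the axioms for enriched bicategories. His main theorem assigns an integer point
to each expression and states that the convex hull of these points is combinatorially equivalent to
$\CK(n)$.

Here we prove that theorem directly. Each nonzero coordinate counts the pairs of leaves which meet
at a painted node of a tree. Hence the sum of the coordinates over a set of gaps between leaves is
at most the number of pairs which those gaps separate. Equality holds just when the pieces left by
cutting at those gaps all sit on painted edges. Since every linear functional is a positive
combination of nested sums of this kind and of negated coordinates, we can read off its maximizers.

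In section~\ref{two} we review earlier realizations and the ideas we borrow from them.
Section~\ref{three} recalls the definition of $\CK(n)$, and section~\ref{four} labels its cells by
sets. In section~\ref{five} we state the theorem, and in section~\ref{proofsec} we prove it. There
we also deduce a conjecture of \cite{F} about moving the lower facets.

The only fact from convex geometry used in the proof of the theorem is that the nonempty faces of
the convex hull of a finite set are the convex hulls of the subsets which maximize linear
functionals. There is no limit to take, no dimension to compute, and no facet of the convex hull to
recognize as a product. The one induction is that which unwinds the recursive definition of
$\CK(n)$.

\section{Polytopes and their realizations}\label{two}

Nothing in this section is needed for the proofs.

\subsection{Associahedron}

Stasheff's associahedron $\K(n)$ \cite{Sta} was realized by Loday \cite{L} using the coordinates
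$l_ir_i$, where $l_i$ and $r_i$ are the numbers of leaves on the two branches of the $i^{th}$ node
of a binary tree. Postnikov \cite{P} decomposed Loday's polytope as a Minkowski sum of simplices,
one for each interval of gaps, or equivalently for each pair of leaves. Our reading of $l_ir_i$ as a
number of pairs is the coordinate form of his decomposition. The freedom to weight the pairs comes
from there as well.

\subsection{Multiplihedron}

The multiplihedron $\J(n)$ \cite{Sta2} has a face for each painted tree, a notion which goes back to
Boardman and Vogt \cite{BV}. Forcey \cite{multi} realized it by multiplying Loday's coordinate at
each unpainted node by a constant $q\in(0,1)$. Later treatments and generalizations include
\cite{DF}, \cite{AD}, \cite{CP}, \cite{LM} and, recently, \cite{FGT}.

\subsection{Quotients of the multiplihedron}

The composihedron is the case $q=0$. The proof in \cite{F} is an induction on trees with weighted
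leaves. It takes the upper bounding hyperplanes and the product structure of the facets from the
proof for $\J(n)$ in \cite{multi}, and follows each facet as $q\to 0$. Devadoss and Forcey \cite{DF}
construct the corresponding quotients for graphs, with different coordinates.

The closest later work is that of Ardila and Doker \cite{AD}. Their $q$-lifting of Loday's
associahedron is a Minkowski sum of simplices, which at $q=0$ is our polytope with one redundant
coordinate. They determine its faces for $0<q<1$, by taking the face of each summand selected by an
ordered partition, extracting a painted forest, and comparing coarsenings of partitions with
contractions of forests. To reach Forcey's theorem along that route one would repeat this analysis
at $q=0$, where different forests give the same face, and then identify the vertices and the
complex. Our labels make that analysis unnecessary: they record exactly which inequalities are
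tight, and they are compared by inclusion.

The splitting of a functional along its level sets is the standard argument for Edmonds' greedy
algorithm \cite{E}. Indeed our function $\rho$ is the rank function of a polymatroid. See \cite{BS}
for Loday's polytope in that language, and \cite{EHL} for the fan formed by such splittings.

\section{Recursive definition}\label{three}

The definitions in this section are those of \cite[Section 3]{F}. Trees are planar, with the root at
the bottom and the leaves numbered $0,\dots,n-1$ from left to right. The \emph{branches} of a node
are the edges leaving it upward.

\begin{definition}
A \emph{painted tree} has a painted root edge, unpainted leaf edges, and nodes of three kinds:
\begin{enumerate}
\item \emph{painted} nodes, with at least two branches and all incident edges painted;
\item \emph{unpainted} nodes, with at least two branches and no incident edge painted;
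\item \emph{half-painted} nodes, with at least one branch and only the lower edge painted.
\end{enumerate}
It is \emph{binary} if each node has the least number of branches allowed for its kind. The
\emph{painted corolla} is the painted tree with a single node. Two painted trees are \emph{domain
equivalent} if they become equal when all edges joining two unpainted nodes are collapsed.
\end{definition}

In a binary tree the unpainted nodes stand for products in the domain, the half-painted nodes for
applications of $f$, and the painted nodes for products in the range. Recall that the faces of
$\K(m)$ are the $m$-leaved trees with at least two branches at each node, and that collapsing an
internal edge gives a larger face.

\begin{definition}\label{recur}
Each cell of $\CK(n)$ carries a painted tree with $n$ leaves, up to domain equivalence. The complex
$\CK(1)$ is a point, carrying the painted corolla. For $n\ge2$ the boundary $\partial\CK(n)$ is made
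of the following pieces.
\begin{enumerate}
\item There is an \emph{upper facet} $\K(m)\times\CK(r_1)\times\dots\times\CK(r_m)$ for each way of
writing $n=r_1+\dots+r_m$ with $m\ge2$ and all $r_j\ge1$. Its cell $(U,T_1,\dots,T_m)$ carries the
tree made by painting all of $U$ and grafting $T_1,\dots,T_m$ to its leaves.
\item There is a \emph{lower facet} $\CK(n-1)$ for each $k=1,\dots,n-1$. Its cell $T$ carries the
tree made by grafting an unpainted two-leaved tree to leaf $k-1$ of $T$.
\end{enumerate}
The pieces are glued by identifying cells which carry domain equivalent trees. Then $\CK(n)$ is the
cone on $\partial\CK(n)$, whose interior is one new cell carrying the painted corolla.
\end{definition}

\section{Bracket combinatorics}\label{four}

Two leaves \emph{meet} at the node where their paths to the root join. For $1\le k\le n-1$,
\emph{gap} $k$ lies between leaves $k-1$ and $k$, and it \emph{belongs} to the node where they meet.
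A set $S$ of gaps cuts the leaves into $|S|+1$ intervals, called its \emph{blocks}. We write $\B(S)$
for the set of blocks.

\begin{definition}
A \emph{bracket} of a painted tree $T$ is the set of leaves above a painted edge. A gap is
\emph{closed} if it belongs to an unpainted node. The \emph{label} $\lambda(T)$ is the set whose
members are the brackets and the closed gaps of $T$.
\end{definition}

For example $f(ab)(f(c)f(d))$ has the brackets $\{0,1,2,3\}$, $\{0,1\}$, $\{2,3\}$, $\{2\}$,
$\{3\}$, and its only closed gap is $1$. The brackets describe the painted part of a tree, and the
closed gaps describe the leaf sets of its maximal unpainted subtrees. So two trees have the same
label exactly when they are domain equivalent.

\begin{lemma}\label{chain}
The labels are precisely the sets
\begin{equation}\label{form}
\B(S_0)\cup\B(S_1)\cup\dots\cup\B(S_r)\cup Z,
\end{equation}
where $\emptyset=S_0\subseteq S_1\subseteq\dots\subseteq S_r$ are sets of gaps, $r\ge0$, and $Z$ is
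a set of gaps disjoint from $S_r$.
\end{lemma}
\begin{proof}
Given a tree, let $S_j$ consist of the gaps of those painted nodes which have fewer than $j$ nodes
beneath them, for $0\le j\le n$, and let $Z$ be the set of closed gaps. Conversely, the blocks of a
chain form a tree under inclusion, in which each non-minimal block is the union of its children.
Take these blocks as the painted edges. Top each minimal block with a half-painted node and attach
its leaves there: each maximal run of leaves joined by gaps of $Z$ through one unpainted node, and
the other leaves directly.
\end{proof}

\begin{lemma}\label{combs}
Every label is of the form $\lambda(t)\cap\lambda(t')$ with $t$ and $t'$ binary.
\end{lemma}
\begin{proof}
Given $T$, expand each node with two or more branches into a left comb to get $t$, and into a right
comb to get $t'$. Where the node was half-painted, end the paint just below the comb in $t$ and just
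above the comb in $t'$. Both labels contain $\lambda(T)$, and $t'$ has no new closed gap. A new
bracket of $t$ has the form $B_1\cup\dots\cup B_j$ with $1<j<m$, where $B_1,\dots,B_m$ are the
brackets on the branches of a painted node of $T$. This set is neither nested with nor disjoint from
the bracket $B_2\cup\dots\cup B_m$ of $t'$, so it is not a bracket of $t'$.
\end{proof}

\begin{lemma}\label{cells}
The cells of $\CK(n)$ correspond bijectively to the labels of $n$-leaved painted trees, and the face
order is reverse inclusion of labels.
\end{lemma}
\begin{proof}
This is clear for $n=1$. Assume it for fewer than $n$ leaves.

An upper facet is indexed by a nonempty set $S$ of gaps, with blocks of sizes $r_1,\dots,r_m$. The
label of its cell $(U,T_1,\dots,T_m)$ consists of the labels of the $T_j$, each placed on its own
block, together with the unions of blocks lying above the edges of $U$. Thus these labels are
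compared factor by factor. Any tree whose label contains $\B(S)$ is such a graft, as we see by
cutting it at the painted edges which carry the blocks. So this facet is the poset of all labels
containing $\B(S)$.

In the $k^{th}$ lower facet, grafting doubles a leaf and closes the new gap $k$. No bracket ends at
a closed gap, so fusing leaves $k-1$ and $k$ is an inverse operation. Both operations preserve
inclusion. So this facet is the poset of all labels containing the gap $k$.

By \eqref{form}, every label except that of the painted corolla occurs in one of these facets. A
facet which contains a label also contains all larger labels. Hence identifying equal labels gives
the stated order on $\partial\CK(n)$. The interior cell has the label $\B(\emptyset)$ of the
corolla, which is contained in all the others.
\end{proof}

\begin{remark}
The same poset results if $\CK(n)$ is defined as the quotient of the face poset of $\J(n)$ by domain
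equivalence. Indeed, collapsing edges can only remove members of a label. Conversely, suppose that
$\lambda(T)\supseteq\lambda(T')$. Each maximal unpainted subtree of $T'$ has its leaves within one
of $T$, so we may reshape those of $T$ to contain those of $T'$. Then each edge of $T'$ has a
counterpart with the same leaves and the same paint, and collapsing the remaining edges gives $T'$.
\end{remark}

\section{Convex hull realizations}\label{five}

In a painted binary tree $t$ exactly one gap belongs to each two-branched node. We call the node of
gap $i$ simply \emph{node} $i$. Choose a real weight $y_{ab}>0$ for each pair of leaves $a<b$, and
define $M(t)=(x_1,\dots,x_{n-1})\in\R^{n-1}$ by
$$
x_i=\begin{cases}
\text{the total weight of the pairs which meet at node $i$},&\text{if node $i$ is painted,}\\
0,&\text{if node $i$ is unpainted.}
\end{cases}
$$
A pair meets at node $i$ when it has one leaf on each branch. So if all the weights are $1$, a
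painted node has the coordinate $l_ir_i$, and $M(t)$ is Forcey's point $M_0(t)$. The choice
$y_{ab}=w_aw_b$ gives his weighted points $M_0^{w_0,\dots,w_{n-1}}(t)$. The following statement thus
contains \cite[Theorem 5.2]{F} and its weighted version.

\begin{theorem}\label{main}
For any positive weights, the convex hull $P$ of the points $M(t)$, where $t$ ranges over the
painted binary trees with $n$ leaves, is combinatorially equivalent to $\CK(n)$. The cell with label
$\lambda$ corresponds to the face
$$
F(\lambda)=\conv\{M(t)\mid \lambda(t)\supseteq\lambda\}.
$$
In particular, each domain equivalence class of binary trees $t$ gives its own vertex $M(t)$.
\end{theorem}

We prove this in section~\ref{proofsec}.

\begin{example}
Here are the five classes of binary trees for $n=3$, with unit weights. Their points are those of
Figure 1.
$$
\begin{array}{l|l|c|c}
t&\text{brackets}&\text{closed gaps}&M(t)\\ \hline
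f(abc)&012&1,\ 2&(0,0)\\
f(ab)f(c)&012,\ 01,\ 2&1&(0,2)\\
f(a)f(bc)&012,\ 0,\ 12&2&(2,0)\\
(f(a)f(b))f(c)&012,\ 01,\ 0,\ 1,\ 2&\text{none}&(1,2)\\
f(a)(f(b)f(c))&012,\ 12,\ 0,\ 1,\ 2&\text{none}&(2,1)
\end{array}
$$
Gap $2$ separates two pairs of leaves, and its blocks are $01$ and $2$. Accordingly $x_2\le2$ in
every row, with equality in just the rows where both blocks are brackets.
\end{example}

\section{Proof of Theorem~\ref{main}}\label{proofsec}

Say that a set $S$ of gaps \emph{separates} two leaves if they lie in different blocks of $S$. Let
$\rho(S)$ be the total weight of the pairs which $S$ separates, and write $x(S)=\sum_{i\in S}x_i$.

\begin{lemma}\label{count}
Let $t$ be a painted binary tree and $x=M(t)$. For each gap $k$ and each set $S$ of gaps:
\begin{enumerate}
\item $x_k\ge0$, with equality if and only if $k\in\lambda(t)$;
\item $x(S)\le\rho(S)$, with equality if and only if $\B(S)\subseteq\lambda(t)$.
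\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because the weights are positive. Part (2) is trivial for empty $S$, so let $S$ be
nonempty. Each pair meets at just one node, and a pair meeting at node $i$ is separated by gap $i$.
Hence $x(S)\le\rho(S)$, with equality if and only if
\begin{equation}\tag{$*$}
\text{every pair separated by $S$ meets at a painted node in $S$.}
\end{equation}

Assume $(*)$, and let node $j$ be equal to or below a node $i\in S$. The two outermost leaves above
node $j$ meet there and are separated by gap $i$. So node $j$ is painted and $j\in S$. Thus the
nodes in $S$ form a painted subtree at the root. The edges leaving this subtree upward are painted,
and they carry the blocks of $S$.

Conversely, suppose that each block is carried by a painted edge. Two leaves in different blocks
meet at a node below the edges of their blocks, and this node is therefore painted. It is in $S$,
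since the node of a gap inside a block has only leaves of that block above it. So $(*)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take a label $\lambda$, written in the form \eqref{form}, and any functional
\begin{equation}\label{func}
c\cdot x=\sum_{j=1}^r\alpha_j\,x(S_j)-\sum_{k\in Z}\beta_k\,x_k
\qquad\text{with all }\alpha_j,\beta_k>0.
\end{equation}
By Lemma~\ref{count} we have $c\cdot M(t)\le\sum_j\alpha_j\rho(S_j)$, with equality if and only if
$\lambda(t)\supseteq\lambda$. Such trees $t$ exist by Lemma~\ref{combs}. Therefore $F(\lambda)$ is
the face of $P$ which maximizes $c$, and
\begin{equation}\label{member}
M(t)\in F(\lambda)\iff\lambda(t)\supseteq\lambda.
\end{equation}

Every nonempty face of $P$ arises in this way, because every $c\in\R^{n-1}$ has the form
\eqref{func}. Indeed, let $v_1>\dots>v_r$ be the positive values among the $c_i$, put $v_{r+1}=0$,
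and take
$$
S_j=\{i\mid c_i\ge v_j\},\qquad \alpha_j=v_j-v_{j+1},\qquad
Z=\{k\mid c_k<0\},\qquad \beta_k=-c_k.
$$
These sets define a label by Lemma~\ref{chain}.

If $\lambda\supseteq\mu$ then $F(\lambda)\subseteq F(\mu)$ by definition. Conversely, suppose that
$F(\lambda)\subseteq F(\mu)$, and write $\lambda=\lambda(t)\cap\lambda(t')$ by Lemma~\ref{combs}.
Both $M(t)$ and $M(t')$ lie in $F(\mu)$, so \eqref{member} gives $\lambda\supseteq\mu$. Thus $F$ is
an isomorphism from the labels under reverse inclusion to the nonempty faces of $P$. By
Lemma~\ref{cells} the former poset is that of the cells of $\CK(n)$.

Finally, the label of a binary tree $t$ cannot be enlarged, since each gap is closed or ends a
bracket, and each non-minimal bracket has just two children. So $F(\lambda(t))$ is a vertex, namely
$M(t)$.
\end{proof}

The second statement of the next corollary was conjectured in \cite[Section 6]{F}.

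\begin{corollary}
The polytope $P$ is defined by the inequalities $x_k\ge0$ and $x(S)\le\rho(S)$. For unit weights and
any $q<1$, replacing the inequalities $x_k\ge0$ by $x_k\ge q$ again gives a composihedron.
\end{corollary}
\begin{proof}
The inequalities hold on $P$ by Lemma~\ref{count}. If $x$ satisfies them, then \eqref{func} gives
$c\cdot x\le\max_{p\in P}c\cdot p$ for every $c$. So no hyperplane separates $x$ from $P$, and
$x\in P$.

For the second statement, substitute $x_k=x_k'+q$. The new inequalities become $x'_k\ge0$ and
$x'(S)\le\rho(S)-q|S|$. The set $S$ separates exactly $|S|$ pairs of adjacent leaves. So these are
the inequalities for the weights which are $1-q$ on adjacent pairs and $1$ on all other pairs, and
Theorem~\ref{main} applies.
\end{proof}

\begin{remark}
In \cite{F} the gluing rule of Definition~\ref{recur} is worded for the facets of the pieces. Gluing
only along those gives the same complex. Indeed, the facets of $P$ which contain a given face are
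connected to one another through ridges containing that face, since the graph of the dual face is
connected. Hence the identifications along ridges force all the others.
\end{remark}

\end{document}
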